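\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\B}{{\mathcal{B}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{figure}{section}

\begin{document}

\title{Khovanov Springer varieties as spaces of cancelling words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Russell and Tymoczko realized the Springer representation for the partition $(n/2,n/2)$ by embedding Khovanov's space $X_n$ antipodally in $(S^2)^n$ and permuting coordinates. We give a short proof of their theorem. The image of $X_n$ is the set of words in points of $S^2$ that cancel completely when antipodal points are treated as inverses. Cancelling from left to right divides this set into cells, one for each standard dotted matching, and this determines its homology. Substituting a $2\times 2$ matrix for each letter turns words into flags and shows that the permutation action is the Springer action.
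\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a Springer variety is a graded representation of the symmetric group $S_n$, although in general the group does not act on the variety \cite{Springer}. For the partition $(n/2,n/2)$ knot theory supplies a model in which the representation can be seen directly. Khovanov introduced a space $X_n\subseteq (S^2)^n$, with one piece for each noncrossing matching, and conjectured that it is homeomorphic to the Springer variety \cite{K}. Russell--Tymoczko \cite{RT} and Wehrli \cite{W} proved the conjecture using work of Cautis--Kamnitzer \cite{CK}.

Let $\gamma:X_n\to (S^2)^n$ apply the antipodal map to the odd coordinates, and let $S_n$ act on $(S^2)^n$ by permuting the factors. The main theorem of \cite{RT} has four parts, and we reprove all of them:
\begin{itemize}
\item the map $\gamma_*$ is injective, and the standard dotted matchings are a basis of $H_*(X_n)$ (Theorem \ref{basis});
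\item the image of $\gamma_*$ is stable under $S_n$, and simple transpositions act on the basis by a rule that reconnects arcs (Theorem \ref{action});
\item the image of $H_{2k}(X_n)$ is the irreducible Specht module for the partition $(n-k,k)$ (Theorem \ref{specht});
\item the resulting action on $H_*(X_n)$ is the Springer representation (Theorem \ref{springer}).
\end{itemize}
We also recover the homeomorphism (Proposition \ref{homeo}) and the identification of the top-degree basis with the classes of the components (Corollary \ref{components}).

The proof in \cite{RT} starts from Russell's presentation of $H_*(X_n)$ by generators and relations \cite{R1}, which builds on Khovanov's study of the intersections of the pieces of $X_n$. It counts generators by a bijection with tableaux. It then recognizes the Springer representation from the multiplicities found by De Concini--Procesi \cite{DP} and the surjections of Garsia--Procesi \cite{GP}. The construction has since been carried to all two-row partitions \cite{R2} and to types $C$ and $D$ \cite{SW}.

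We need none of these results. We regard a point of $(S^2)^n$ as a word and use the fact that $\gamma(X_n)$ is the set of words that cancel completely. The usual procedure for reducing a word gives an upper bound on the Betti numbers, and leading monomials give the same number as a lower bound. A product of matrices, whose pole order measures the length of the reduced word, identifies $\gamma(X_n)$ with the Springer variety. Beyond textbook topology and algebra we quote a single fact, Proposition \ref{HS}, and only for the fourth part. That fact holds for every nilpotent operator and does not say which irreducible representations occur.

Several ingredients have earlier sources. Our cells are those of Khovanov's cell partition \cite[Sections 3 and 4]{K}, for a particular choice of his marked arcs. He reaches them through an order and a distance on matchings, whereas we define them all at once. A paving of the Springer variety itself, indexed by standard matchings, is studied in \cite{GNST}. The leading-term argument is from \cite{RT}, and we write the line diagram sums of that paper as polynomials. The same polynomials represent the classes of the components in Spink--Tewari \cite{ST}. Khovanov already noted that the Springer action permutes his generators of the cohomology ring \cite[Section 1]{K}. Finally, the matrices in the Appendix are the classical elementary factors of polynomial loops in $U(2)$ (see \cite{PS} for background), and they express the coordinates of \cite{CK} in multiplicative form. Our contribution is to organize the argument around cancellation, which removes the need to study how the pieces of $X_n$ intersect.

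\section{The Springer variety and Khovanov's model}

Throughout, $n=2m$ is a positive even integer, and homology and cohomology have complex coefficients. We identify $S^2$ with the space of lines in $\C^2$ in the usual way, so that the antipode $-u$ of a line $u$ is its orthogonal complement. We fix a point $p\in S^2$.

\subsection{Background on the Springer action}

Let $N$ be a nilpotent operator on an $n$-dimensional complex vector space $V$. Its Springer variety $\B_N$ consists of the complete flags $0=V_0\subset V_1\subset\cdots\subset V_n=V$ with $NV_i\subseteq V_i$ for all $i$. Since $N$ is nilpotent, it is equivalent to ask that $NV_i\subseteq V_{i-1}$. On the variety $\mathrm{Fl}(V)$ of all complete flags, put $\xi_i=c_1(V_i/V_{i-1})$.

As in \cite{RT}, we normalize the Springer action so that $H^0(\B_N)$ is the trivial representation. This differs from Springer's original action by the sign character \cite{Hotta}. Homology carries the dual action. The following is part of \cite[Theorem 1.1]{HS}; see \cite[Section 1.5]{Y} for a survey of the Springer action.

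\begin{proposition}\label{HS} {\bf (Hotta--Springer)}
The restriction map $H^*(\mathrm{Fl}(V))\to H^*(\B_N)$ is $S_n$-equivariant, where $S_n$ acts on the target by the Springer action and on the source by the ring automorphisms $\sigma\cdot\xi_i=\xi_{\sigma(i)}$.
\end{proposition}

\subsection{Khovanov's space and its antipodal image}

A \emph{noncrossing matching} $a$ pairs the vertices $1,\ldots,n$ by $m$ disjoint arcs in the upper half-plane. We write arcs as $(i,j)$ with $i<j$. Khovanov's space is
\[X_n=\bigcup_a S_a,\qquad S_a=\{x\in (S^2)^n: x_j=x_i \text{ for all }(i,j)\in a\}.\]
Put $\gamma(x)=(-x_1,x_2,\ldots,-x_{n-1},x_n)$. An even number of vertices lie strictly under each arc, so its endpoints have opposite parity. Hence $\gamma$ maps $X_n$ homeomorphically onto
\[Y=\bigcup_a Y_a,\qquad Y_a=\{x\in (S^2)^n: x_j=-x_i \text{ for all }(i,j)\in a\}.\]

Think of $x$ as a word with letters $x_1,\ldots,x_n$. A \emph{cancellation} deletes two adjacent antipodal letters. Cancelling for as long as possible produces the \emph{reduced form} of $x$. It does not depend on the order of the cancellations, being the normal form in the free group with one generator for each antipodal pair. We have
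\begin{equation}\label{words}
Y=\{x\in (S^2)^n:\text{ the reduced form of $x$ is empty}\}.
\end{equation}
Indeed, if $x$ cancels completely then the cancelled pairs form a noncrossing matching $a$ with $x\in Y_a$. Conversely, a word in $Y_a$ can be cancelled one innermost arc at a time.

\begin{definition}
A standard matching $M$ is a noncrossing matching with a dot on some of its arcs, such that no dotted arc lies under another arc. We write $U(M)$ for the set of left endpoints of its undotted arcs.
\end{definition}

\subsection{A cell for each standard matching}

Given a subset $U\subseteq\{1,\ldots,n\}$, start with an empty stack and perform the following step for $i=1,\ldots,n$:
\begin{quote}
if $i\notin U$ and the stack is nonempty, pop its top entry; otherwise push $i$.
\end{quote}
We call this the \emph{run} of $U$. For a word $x$ define
\[e_i^U(x)=\begin{cases}-x_h&\text{if $h$ is on top of the stack just before step $i$,}\\ p&\text{if the stack is empty just before step $i$.}\end{cases}\]
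The function $e_i^U$ is determined by $U\cap\{1,\ldots,i-1\}$, and it is a continuous function of $x_1,\ldots,x_{i-1}$. Set
\[C_U=\{x\in (S^2)^n: x_i\neq e_i^U(x)\text{ for } i\in U,\text{ and } x_i=e_i^U(x)\text{ for } i\notin U\}.\]
Each word lies in exactly one $C_U$, because these conditions decide in turn whether each of $1,2,\ldots,n$ belongs to $U$.

Order subsets lexicographically: $U'<U$ if the least element on which they disagree belongs to $U$.

\begin{lemma}\label{cells}
The sets $C_U$ have the following properties.
\begin{enumerate}
\item The space $Y$ is the disjoint union of the $C_{U(M)}$ over all standard matchings $M$, and $U(M)$ determines $M$.
\item The set $C_U$ is homeomorphic to $\R^{2|U|}$.
\item The closure of $C_U$ lies in $\bigcup_{U'\leq U}C_{U'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x\in C_U$, the run pops at step $i$ exactly when $x_i$ cancels the letter indexed by the top of the stack. The stack therefore always spells the reduced form of the letters read so far. By \eqref{words}, $Y$ is the union of those $C_U$ whose run ends with an empty stack.

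Given such a run, join each entry $h$ to the step that pops it, and dot this arc if $h\notin U$. The arcs do not cross, since entries leave in the opposite order to their arrival. An entry outside $U$ is only pushed onto an empty stack, so no arc passes over a dotted arc. We obtain a standard matching $M$ with $U(M)=U$.

Conversely, let $M$ be standard. By induction on the step, the run of $U(M)$ pushes each left endpoint and pops it at its partner. (The left endpoint of a dotted arc is pushed because it finds the stack empty.) So this run ends with an empty stack and returns $M$.

(2) Let $C^i\subseteq (S^2)^i$ be cut out by the first $i$ conditions, with $C^0$ a point. If $i\notin U$ then $C^i$ is the graph of $e_i^U$ over $C^{i-1}$. If $i\in U$ then its fiber over $x\in C^{i-1}$ is $S^2\setminus\{e_i^U(x)\}$, which stereographic projection identifies with the plane in $\R^3$ perpendicular to $e_i^U(x)$. This makes $C^i$ a real vector bundle of rank two over $C^{i-1}$. Vector bundles over Euclidean space are trivial, so the claim follows by induction.

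(3) Suppose $x\in C_{U'}$ lies in the closure of $C_U$, and let $i$ be the least element on which $U$ and $U'$ disagree. Then $e_i^U=e_i^{U'}$. If $i\notin U$, the equation $x_i=e_i^U(x)$ would hold by continuity, forcing $i\notin U'$ as well. Hence $i\in U$ and $U'<U$.
\end{proof}

Figure \ref{example} lists the cells of $Y$ for $n=4$.

\begin{figure}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|c|}
\hline
$M$ & $U(M)$ & \multicolumn{1}{c|}{$C_{U(M)}$} & $L_M$\\
\hline
$(1,2)^\bullet(3,4)^\bullet$ & $\emptyset$ & $(p,-p,p,-p)$ & $1$\\
$(1,2)^\bullet(3,4)$ & $\{3\}$ & $(p,-p,v,-v)$, $v\neq p$ & $z_4-z_3$\\
$(1,4)^\bullet(2,3)$ & $\{2\}$ & $(p,v,-v,-p)$, $v\neq -p$ & $z_3-z_2$\\
$(1,2)(3,4)^\bullet$ & $\{1\}$ & $(u,-u,p,-p)$, $u\neq p$ & $z_2-z_1$\\
$(1,2)(3,4)$ & $\{1,3\}$ & $(u,-u,v,-v)$, $u,v\neq p$ & $(z_2-z_1)(z_4-z_3)$\\
$(1,4)(2,3)$ & $\{1,2\}$ & $(u,v,-v,-u)$, $u\neq p$, $v\neq -u$ & $(z_4-z_1)(z_3-z_2)$\\
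\hline
\end{tabular}
\caption{The cells for $n=4$ in increasing order, with the polynomials of Section \ref{embedding}}\label{example}
\end{figure}

\section{The permutation action on $H_*(X_n)$}

\subsection{Homology of the antipodal embedding}\label{embedding}

By the K\"unneth formula, $H_*((S^2)^n)$ has a basis indexed by subsets $U$: take the fundamental class in the factors belonging to $U$ and a point in the others. We write this class as the monomial $z_U=\prod_{i\in U}z_i$. All degrees are even, so permuting the spheres permutes the variables $z_i$ with no signs.

Let $M$ be a standard matching with underlying matching $a$ and with $k$ undotted arcs. Put
\[T_M=\{x\in Y_a: x_i=p\text{ for each dotted arc }(i,j)\}.\]
The coordinates at the right endpoints of the undotted arcs identify $T_M$ with $(S^2)^k$ and so orient it. Let $[M]\in H_{2k}(X_n)$ be the class of $\gamma^{-1}(T_M)$. The map $u\mapsto(-u,u)$ has degree $-1$ in the first factor and degree $1$ in the second. Taking the product over the arcs gives
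\begin{equation}\label{LM}
\gamma_*[M]=L_M,\qquad\text{where}\quad L_M=\prod_{(i,j)\text{ undotted}}(z_j-z_i).
\end{equation}
When expanded, $L_M$ is the line diagram sum of \cite{RT}, with the same signs.

\begin{theorem}\label{basis}
The homology of $X_n$ vanishes in odd degrees, and the classes $[M]$ of the standard matchings with $k$ undotted arcs form a basis of $H_{2k}(X_n)$. The map $\gamma_*:H_*(X_n)\to H_*((S^2)^n)$ is injective.
\end{theorem}

\begin{proof}
List the cells of $Y$ in increasing order and let $F_q$ be the union of the first $q$ of them. These sets are semialgebraic, and they are compact by Lemma \ref{cells}(3). We therefore have exact sequences
\[H^d_c(F_q\setminus F_{q-1})\longrightarrow H^d(F_q)\longrightarrow H^d(F_{q-1}).\]
The first term is $\C$ if the $q^{th}$ cell has dimension $d$ and is zero otherwise. Thus $\dim H_d(X_n)=\dim H^d(Y)$ is at most the number of cells of dimension $d$. This number is zero for odd $d$. For $d=2k$ it is the number of standard matchings with $k$ undotted arcs.

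Each monomial of $L_M$ selects one endpoint from each undotted arc. The largest selection in our order takes every left endpoint, so the leading term of $L_M$ is $\pm z_{U(M)}$. The sets $U(M)$ are distinct, so the $L_M$ are linearly independent. By \eqref{LM} and the bound just proved, the $[M]$ are a basis and $\gamma_*$ is injective.
\end{proof}

\subsection{Simple transpositions}

Let $s_i$ exchange $i$ and $i+1$. Suppose these two vertices lie on different arcs of a standard matching $M$, not both dotted, and call their partners $j$ and $l$ respectively. Form $M'$ by replacing the two arcs with an undotted arc $(i,i+1)$ and an arc joining $j$ to $l$. The latter is dotted exactly when one of the old arcs was.

\begin{theorem}\label{action}
The subspace $\gamma_*(H_*(X_n))$ is stable under $S_n$. The matching $M'$ is standard whenever it is defined, and the induced action on $H_*(X_n)$ is given by Figure \ref{chart}.
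\end{theorem}

\begin{figure}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|}
\hline
& \multicolumn{1}{c|}{Arcs of $M$ at $i$ and $i+1$} & $s_i\cdot[M]$\\
\hline
Case 1 & one dotted arc, or two dotted arcs & $[M]$\\
Case 2 & the undotted arc $(i,i+1)$ & $-[M]$\\
Case 3 & two arcs, exactly one dotted & $[M]+[M']$\\
Case 4 & two undotted arcs & $[M]+[M']$\\
\hline
\end{tabular}
\caption{The action of $s_i$ on the standard basis}\label{chart}
\end{figure}

\begin{proof}
A dotted matching is standard exactly when each dot can be joined to infinity by a path in the open upper half-plane that does not meet the arcs again. We get $M'$ by splicing two arcs together just above the segment $[i,i+1]$ and drawing a small arc underneath. This changes the picture only in an arbitrarily small neighborhood of the segment, so it creates no crossing and blocks none of the paths. Hence $M'$ is standard.

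It remains to verify the formulas for the polynomials $L_M$. The factors coming from arcs that avoid $i$ and $i+1$ are fixed by $s_i$ and also occur in $L_{M'}$, so we ignore them.

\noindent{\bf Cases 1 and 2}: What is left of $L_M$ is $1$ or $z_{i+1}-z_i$ respectively.

\noindent{\bf Case 3}: The undotted arc does not pass over the dotted one. So either its right endpoint is $i$ or its left endpoint is $i+1$, and its factor is $z_i-z_j$ or $z_l-z_{i+1}$. In both cases $s_i$ adds $z_{i+1}-z_i$ to this factor.

\noindent{\bf Case 4}: We use the Pl\"ucker identity
\[(s_i-1)\big((z_i-z_j)(z_l-z_{i+1})\big)=(z_{i+1}-z_i)(z_l-z_j).\]
If the arcs are side by side then $j<i<i+1<l$, and the identity reads $(s_i-1)L_M=L_{M'}$. If they are nested then $i<i+1<l<j$ or $l<j<i<i+1$. Exactly one factor on each side is then the negative of the corresponding factor in \eqref{LM}, and the conclusion is the same.

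The $s_i$ generate $S_n$, so the span of the $L_M$ is stable.
\end{proof}

\section{Identifying the representation}

\subsection{Two-row Specht modules}

Identify $z_U$, for $|U|=k$, with the tabloid of shape $(n-k,k)$ whose second row is $U$. Consider a tableau of this shape whose $r^{th}$ column has $i_r$ above $j_r$ for $r\leq k$. Its column antisymmetrizer sends its tabloid to
\begin{equation}\label{polytabloid}
(z_{j_1}-z_{i_1})\cdots(z_{j_k}-z_{i_k}).
\end{equation}
By definition the Specht module $V_{(n-k,k)}$ is the span of these products. It is the irreducible representation indexed by $(n-k,k)$; see \cite[Section 7.2]{Fulton}.

\begin{theorem}\label{specht}
For $0\leq k\leq m$ we have $\gamma_*(H_{2k}(X_n))=V_{(n-k,k)}$.
\end{theorem}

\begin{proof}
The products \eqref{polytabloid} form a single $S_n$-orbit. By Theorem \ref{basis} the left side is spanned by a nonempty subset of this orbit. By Theorem \ref{action} it contains the whole orbit.
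\end{proof}

\subsection{Comparison with the Springer action}

Let $\B$ be the Springer variety of an operator with two Jordan blocks of size $m$. The Appendix proves the following.

\begin{proposition}\label{homeo}
There is a homeomorphism $\Phi:Y\to\B$ under which $V_i/V_{i-1}$ pulls back to the line bundle whose fiber at $x$ is the line $x_i\subset\C^2$.
\end{proposition}

\begin{theorem}\label{springer}
The homeomorphism $\Phi\circ\gamma:X_n\to\B$ carries the action of Theorem \ref{action} to the Springer action on $H_*(\B)$. In particular, the Springer representation on $H_{2k}(\B)$ is $V_{(n-k,k)}$ for $0\leq k\leq m$.
\end{theorem}

\begin{proof}
Let $\eta_i\in H^2((S^2)^n)$ be the first Chern class of the line bundle with fiber $x_i$. These classes generate the cohomology ring, and $\sigma\cdot\eta_i=\eta_{\sigma(i)}$. Let $\iota:\B\to(S^2)^n$ be $\Phi^{-1}$ followed by the inclusion of $Y$. Proposition \ref{homeo} gives $\iota^*\eta_i=\xi_i|_\B$. For each polynomial $f$ and each $\sigma\in S_n$, Proposition \ref{HS} now gives
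\[\sigma\cdot\iota^*f(\eta)=\sigma\cdot\big(f(\xi)|_\B\big)=(\sigma f)(\xi)|_\B=\iota^*\big(\sigma\cdot f(\eta)\big).\]
So $\iota^*$ is equivariant, and therefore so is its dual $\iota_*$. Since $\gamma_*=\iota_*\circ(\Phi\circ\gamma)_*$ is injective, the Springer action corresponds to the unique action on $H_*(X_n)$ that makes $\gamma_*$ equivariant. This is the action of Theorem \ref{action}.
\end{proof}

\section{Appendix: from words to flags}

Let $\Lambda_0=\C[t]^2\subset\C[t,t^{-1}]^2$. Multiplication by $t$ on $V=t^{-m}\Lambda_0/\Lambda_0$ has two Jordan blocks of size $m$, and we take it as our operator $N$. By a \emph{chain} we mean a sequence of subspaces $\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_n$ of $\C[t,t^{-1}]^2$ with $\dim\Lambda_i/\Lambda_{i-1}=1$ and $t\Lambda_i\subseteq\Lambda_{i-1}$. Setting $V_i=\Lambda_i/\Lambda_0$ identifies $\B$ with the set of chains that end at $t^{-m}\Lambda_0$.

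For a line $u\subset\C^2$, let $\pi_u$ be orthogonal projection onto $u$ and put
\[A(u)=t^{-1}\pi_u+\pi_{-u}.\]
Then
\begin{equation}\label{A}
A(u)A(-u)=t^{-1}I\qquad\text{and}\qquad A(u)\Lambda_0=t^{-1}u\oplus\Lambda_0.
\end{equation}
In particular $A(u)$ is invertible over $\C[t,t^{-1}]$.

\begin{lemma}\label{pole}
A word $(x_1,\ldots,x_{2d})$ cancels completely if and only if
\[A(x_1)\cdots A(x_{2d})\Lambda_0=t^{-d}\Lambda_0.\]
\end{lemma}

\begin{proof}
Let $(u_1,\ldots,u_{2r})$ be the reduced form. By \eqref{A} the matrix product equals $t^{-(d-r)}A(u_1)\cdots A(u_{2r})$. If $r=0$ this is $t^{-d}I$. If $r>0$, its coefficient of $t^{-(d+r)}$ is $\pi_{u_1}\cdots\pi_{u_{2r}}$, which is nonzero because no two consecutive lines are orthogonal. Some column of the product then lies outside $t^{-d}\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{homeo}]
By \eqref{A}, the subspaces that can follow $\Lambda_0$ in a chain are the $A(u)\Lambda_0$, each for a unique $u$. So for any $g\in GL_2(\C[t,t^{-1}])$, those that can follow $g\Lambda_0$ are the $gA(u)\Lambda_0$, each for a unique $u$. By induction the rule
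\[\Lambda_i=g_i\Lambda_0,\qquad g_i=A(x_1)\cdots A(x_i),\]
is a bijection from words to chains. By Lemma \ref{pole} and \eqref{words} it restricts to a bijection $\Phi:Y\to\B$.

If $v_i$ spans the line $x_i$, then $A(x_i)v_i=t^{-1}v_i$ spans $A(x_i)\Lambda_0$ modulo $\Lambda_0$. Hence $g_iv_i$ spans $\Lambda_i$ modulo $\Lambda_{i-1}$. Near any point of $Y$ we can choose the $v_i$ continuously, and the vectors $g_iv_i$ then give a continuously varying basis of $V$ adapted to $\Phi(x)$. Thus $\Phi$ is continuous, and it is a homeomorphism because $Y$ is compact. The maps $v\mapsto g_iv$ from $x_i$ to $\Lambda_i/\Lambda_{i-1}$ are the required isomorphisms of line bundles.
\end{proof}

The same lemma yields Fung's description of the components \cite{Fung}. Their classes form what \cite{RT} calls the Kazhdan--Lusztig basis.

\begin{corollary}\label{components}
The sets $\Phi(Y_a)$ are the irreducible components of $\B$. Up to sign, the undotted matchings in Theorem \ref{basis} correspond to their fundamental classes.
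\end{corollary}

\begin{proof}
A word lies in $Y_a$ exactly when the subword $x_i,\ldots,x_j$ cancels completely for each arc $(i,j)\in a$. Write $2d=j-i+1$. By Lemma \ref{pole} this subword cancels completely if and only if $\Lambda_j=t^{-d}\Lambda_{i-1}$. Both sides contain $\Lambda_{i-1}$ with codimension $2d$, so the condition is equivalent to $N^dV_j\subseteq V_{i-1}$. Hence $\Phi(Y_a)$ is a closed subvariety. Being homeomorphic to $(S^2)^m$, it has pure dimension $m$ and one-dimensional top homology, so it is irreducible. These subvarieties cover $\B$, and none contains another. Finally, $T_M=Y_a$ when $M$ is the matching $a$ with no dots.
\end{proof}

\end{document}
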